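# The Price of Safety: Learning the Learning Rate of Generalized Bayes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized Bayes protects against misspecification by raising the likelihood to a power $\eta$, but the right $\eta$ depends on the unknown distribution. We study when it can be learned. The guarantee available under the central condition alone cannot be attained adaptively: every estimator that has the Bayesian Hellinger rate for correct models is inconsistent in some misspecified linear regression problem in which a fixed small $\eta$ succeeds. The attainable trade-offs are described by Young's inequality. Excess risk guarantees can be attained adaptively. For every loss and prior, validation over a continuum of learning rates competes with the best $\eta$ in hindsight, with an asymptotically exact remainder. Under two-sided exponential moments, a second rule makes the full-sample posterior attain the oracle bound. Both rules apply to generalized linear models, where we show that the SafeBayes posterior can fail.

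## 1 INTRODUCTION

A Bayesian posterior based on a wrong model need not concentrate near the best element of that model (Grünwald and Langford, 2007; Grünwald and van Ommen, 2017). Tempering the likelihood with a learning rate $\eta$ repairs this. Building on Zhang (2006), Grünwald and Mehta (2020), henceforth GM, prove concentration whenever $\eta$ lies below the constant in the *central condition*. With an additional *witness condition* they also bound the excess risk. De Heide et al. (2020) verify these conditions for generalized linear models (GLMs).

The constant in the central condition is unknown, so $\eta$ has to be chosen from the data. De Heide et al. use the SafeBayes algorithm of Grünwald (2012), which needs $n$ posteriors for each candidate $\eta$. Its theory covers bounded excess losses, and GM leave the unbounded case open. De Heide et al. ask for a faster method and for a theory of cross-validation. This leaves three questions. (1) Can any method be as fast as Bayes when the model is right and still be safe when it is wrong? (2) Does cross-validation find the right learning rate? (3) Can $\eta$ be learned so that the posterior on the *whole* sample has a guarantee?

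The answer to (1) is no, and the answers to (2) and (3) are yes. We show that:

- (a) every estimator with the Bayesian Hellinger rate for correct models is inconsistent in some problem satisfying the central condition, and the possible compromises are governed by Young's inequality (Theorem 1);
- (b) validation competes with the actual risk of the best learning rate, with no condition on the prior or on the size of the model (Theorem 2);
- (c) a rule comparing $O(\log n)$ full-sample posteriors attains the oracle bound without knowing any constant of the problem (Theorem 3);
- (d) the time-averaged SafeBayes posterior works for unbounded losses (Proposition 1), but its final posterior can fail even in a bounded linear regression problem (Example 1).

The closest earlier work on (c) is that of Audibert (2004) and Catoni (2007), who choose the temperature in classification by comparing empirical bounds. Alquier (2008) extends their method to general losses, given a known bound on the loss or on a truncation error. Oracle inequalities for cross-validation are known for finite lists of estimators and for families whose complexity is assumed to be controlled (van der Vaart et al., 2006; Lecué and Mitchell, 2012). The new point in (b) is that the tempered posteriors always form such a family. Koolen et al. (2014) compete with a range of learning rates in online prediction with finitely many experts, up to polylogarithmic factors. Ray et al. (2026) derive the asymptotics of data-driven tempering in regular parametric models. We know of no earlier lower bound like (a).

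Section 2 gives the setting, Section 3 the impossibility result and Section 4 the two rules. Section 5 applies them to GLMs. All proofs are in the appendix.

## 2 THE SETTING

A learning problem $(P,\ell,\mathcal F)$ consists of a distribution, a loss and a model, which carries a prior $\pi$. The loss is real-valued, and $\inf_f\ell_f(z)>-\infty$ for every $z$. We fix a reference predictor $f^*$ and write
$$L_f=\ell_f-\ell_{f^*},\qquad R(f)=\mathbf E[L_f].$$
We assume that each $L_f$ is integrable and that $R(f)\ge0$. Usually $f^*$ is the risk minimizer in $\mathcal F$, but in Sections 4 and 5 it may lie outside $\mathcal F$. All suprema and selections are assumed measurable.

The data $Z_1,\dots,Z_n$ are i.i.d. from $P$. For a subsample $T$, the averages of $\ell_f$ and $L_f$ over $T$ are $\hat\ell_T(f)$ and $\hat L_T(f)$. The generalized posterior is
$$d\Pi_{T,\eta}(f)\propto \exp\big(-\eta|T|\,\hat\ell_T(f)\big)\,d\pi(f),$$
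and $\Pi_{i,\eta}$ denotes the posterior given the first $i$ observations.

For a distribution $\rho$ on $\mathcal F$, expressions such as $R(\rho)$ and $\hat\ell_T(\rho)$ denote averages under $\rho$. We put $\mathrm{KL}(\rho)=\mathrm{KL}(\rho\|\pi)$ and, for countable models, $K(f)=\log(1/\pi(f))$. An *estimator* maps the model, the prior and the sample to a distribution on $\mathcal F$.

### 2.1 Bad Behavior of SafeBayes

Given a finite grid $H=\{1,\frac12,\frac14,\dots,2^{-k}\}$, SafeBayes selects the $\hat\eta\in H$ that minimizes
$$\sum_{i=1}^n\int\ell_f(Z_i)\,d\Pi_{i-1,\eta}(f).$$
In applications one then reports $\Pi_{n,\hat\eta}$. The criterion evaluates only earlier posteriors, so it can miss overfitting that begins just before time $n$.

**Example 1.** Let $\ell_f=(y-f(x))^2/2$. Let $Y$ be uniform on $\{-2,2\}$ and independent of the covariates $\xi_1,\dots,\xi_J$, which are independent uniform signs. The model consists of the constants $0$ and $4$ and the predictors $\xi_j$. Their prior weights are proportional to $1$, $e^{16}$ and $9\gamma^{-n}/J$ respectively, where $\gamma=e^{-1/2}\cosh 2$.

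The loss is bounded, and the true regression function $f^*=0$ has prior mass at least $e^{-17}$. Yet for every $n$ and all sufficiently large $J$, with probability at least $1-(n+2)2^{-n}$, SafeBayes selects $\hat\eta=1$ and $R(\Pi_{n,\hat\eta})>0.4$.

### 2.2 When Generalized Bayes Concentrates

The *$\eta$-central condition* (van Erven et al., 2015) requires $\mathbf E[e^{-\eta L_f}]\le1$ for all $f$. For log-loss and a correct model it holds with $\eta=1$. GM measure error by the misspecification metric
$$d_\eta^2(f^*,f)=\frac2\eta\left(1-\frac{\mathbf E[e^{-\eta L_f/2}]}{\sqrt{\mathbf E[e^{-\eta L_f}]}}\right).$$
For a correct model with common support, $d_1$ is the Hellinger distance. The *$\eta$-risk* of an estimator is the expectation of $d_\eta^2(f^*,f)$, with $f$ drawn from the estimator.

For $\lambda>0$ define the annealed excess risk and its upper counterpart,
$$A_\lambda(f)=-\tfrac1\lambda\log\mathbf E[e^{-\lambda L_f}],\qquad U_\lambda(f)=\tfrac1\lambda\log\mathbf E[e^{\lambda L_f}].$$
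Jensen's inequality gives $A_\lambda\le R\le U_\lambda$. Under the $\eta$-central condition, $1-x\le-\log x$ gives
$$0\le d^2_\eta(f^*,f)\le A_{\eta/2}(f).\tag{1}$$

**Lemma 1** (Zhang, 2006). *Let $V$ be a sample of size $m$, let $Q$ be a distribution on $\mathcal F$ independent of $V$, and let $A_\lambda$ be bounded below. There is a random variable $W$ with $\mathbf E[e^W]\le1$ such that, for all $\rho$,*
$$A_\lambda(\rho)\le\hat L_V(\rho)+\frac{\mathrm{KL}(\rho\|Q)+W}{\lambda m}.$$
*If $U_\lambda$ is finite, then likewise $\hat L_V(\rho)\le U_\lambda(\rho)+(\mathrm{KL}(\rho\|Q)+W')/(\lambda m)$ for all $\rho$, with $\mathbf E[e^{W'}]\le1$.*

The posterior $\Pi_{n,\lambda}$ minimizes $\hat L(\rho)+\mathrm{KL}(\rho)/(\lambda n)$. So for a countable model satisfying the $\eta$-central condition, (1) and Lemma 1 give
$$\eta\text{-risk of }\Pi_{n,\eta/2}\ \le\ \frac{2K(f^*)}{\eta n}.\tag{2}$$
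Bounds on the excess risk $R$ require more.

**Definition 1.** The *lower condition* with constants $(\lambda,c,\varepsilon)$, where $\lambda,c>0$ and $\varepsilon\ge0$, holds if $A_\lambda\ge cR-\varepsilon$ on $\mathcal F$. The *two-sided condition* with constants $(\lambda,\varepsilon)$ holds if $A_\lambda\ge R/2-\varepsilon$ and $U_\lambda\le2R+\varepsilon$ on $\mathcal F$.

GM (Lemma 13) derive the lower condition from the $\bar\eta$-central condition together with the witness condition $\mathbf E[L_f\mathbf 1\{L_f\le u\}]\ge c'R(f)$ for all $f$. It then holds for every $\lambda<\bar\eta$, with $\varepsilon=0$ and $c=c'(1-\lambda/\bar\eta)/(1+\lambda u)$. The slack $\varepsilon$ accommodates problems with slower rates. Under the lower condition, Lemma 1 gives the *oracle bound*
$$c\,\mathbf E[R(\Pi_{n,\lambda})]\le\inf_\rho\Big\{R(\rho)+\frac{\mathrm{KL}(\rho)}{\lambda n}\Big\}+\varepsilon.\tag{3}$$

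The same lemma handles the time average $\bar\Pi_\eta=\frac1n\sum_{i=0}^{n-1}\Pi_{i,\eta}$ of the SafeBayes posteriors for unbounded losses, as GM anticipated.

**Proposition 1.** *Under the lower condition, the SafeBayes choice $\hat\eta$ satisfies*
$$c\,\mathbf E[R(\bar\Pi_{\hat\eta})]\le\min_{\eta\in H}\mathbf E[R(\bar\Pi_\eta)]+\varepsilon+\frac{\log|H|}{\lambda n}.$$

We now ask whether (2) and (3) can be attained without knowing $\eta$ or $\lambda$.

## 3 THE PRICE OF SAFETY

The lower bounds in this section use only *Gaussian regression problems*, in which $\ell_f=(y-f(x))^2/2$ and $\mathcal F$ is a countable set of linear predictors. Such a problem is well specified if $Y\mid X\sim\mathcal N(f^*(X),1)$.

Fix an estimator and a sample size $n$. Let $r_{\rm well}(K)$ be its largest $1$-risk over well-specified Gaussian regression problems with $K(f^*)\le K$. Let $r_{\rm mis}(\eta)$ be its largest $\eta$-risk over Gaussian regression problems that satisfy the $\eta$-central condition and have $\pi(f^*)\ge1/2$.

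**Theorem 1.**

*(i) Let $C\ge1$. Suppose an estimator has $1$-risk at most $C(K(f^*)+1)/n$, for all $n$, in every well-specified Gaussian regression problem. Then for every $0<\eta\le1/(32C)$ there is a fixed Gaussian regression problem, satisfying the $\eta$-central condition and having $\pi(f^*)=1/2$, in which*
$$\liminf_{n\to\infty}\ (\eta\text{-risk})\ \ge\ 1/4 .$$

*(ii) For every estimator and all $n$, $K\ge5$ and $\eta\in(0,1)$,*
$$r_{\rm well}(K)+r_{\rm mis}(\eta)\ge\frac1{12}\min\Big\{\frac{K}{\eta n},1\Big\}.$$

*(iii) Conversely, let $\Phi,\Psi$ be finite nonnegative functions that satisfy Young's inequality*
$$\Phi(K)+\Psi(t)\ge Kt\qquad(K\ge0,\ t\ge1).$$
*For any loss and countable model, let $\hat f$ minimize $\sum_i\ell_f(Z_i)+2\Phi(K(f))$. For every $\eta\le1$ for which the $\eta$-central condition holds, the $\eta$-risk of $\hat f$ is at most*
$$\frac{2\Phi(K(f^*))+2\Psi(1/\eta)}{n}.$$

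By (2), generalized Bayes with learning rate $1/2$ meets the hypothesis of (i) with $C=2$. In the problem supplied by (i), generalized Bayes with learning rate $\eta/2$ has $\eta$-risk $O(1/n)$. Thus inconsistency of the kind found by Grünwald and Langford affects *every* estimator with this well-specified guarantee, however it uses the data to check its model or choose its learning rate.

Parts (ii) and (iii) describe the possible compromises. An oracle pays the product of the complexity $K$ and the inverse learning rate $t$. An adaptive estimator must pay a sum $\Phi(K)+\Psi(t)$ that dominates this product, up to a constant and to truncation at risks of order one. Every such sum is attained by a two-part code in the sense of Barron and Cover (1991), with a penalty fixed before seeing any data.

For example, $(K^2+\eta^{-2})/n$ and $(K\log(1+K)+e^{1/\eta})/n$ are attainable up to a constant. Taking $K=1/\eta=\sqrt n$ in (ii) shows that every estimator exceeds (2) by a factor of order $\sqrt n$ in some problem.

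## 4 LEARNING THE LEARNING RATE

### 4.1 The tempering path

Both positive results index the posteriors by their divergence from the prior. Fix a sample $T$ and write $\kappa(\eta)=\mathrm{KL}(\Pi_{T,\eta})$. If $\hat\ell_T$ attains its $\pi$-essential infimum on a set of positive prior mass, we include $\eta=\infty$ and let $\Pi_{T,\infty}$ be $\pi$ conditioned on that set. For $k\ge0$, let $\eta(k)$ be the least $\eta$ with $\kappa(\eta)=k$, or $\infty$ if there is none. Put $\Pi_T^{(k)}=\Pi_{T,\eta(k)}$.

**Lemma 2.** *The posterior $\Pi_T^{(k)}$ is well defined and minimizes $\hat\ell_T(\rho)$ subject to $\mathrm{KL}(\rho)\le k$. The function $\kappa$ is continuous, and for $\eta\le\eta'$,*
$$\mathrm{KL}(\Pi_{T,\eta'}\|\Pi_{T,\eta})\le\kappa(\eta')-\kappa(\eta).\tag{4}$$

Inequality (4) is an instance of the Pythagorean inequality of Csiszár (1975). It implies that the path up to divergence $N$ is covered by at most $N+1$ KL balls of radius one, for any model and prior.

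### 4.2 Validation

Split the sample into a training part $T$ of size $n-m$ and a validation part $V$ of size $m$. Fix $N\ge1$, and call $\eta$ *admissible* if $\kappa(\eta)\le N$. Let
$$\hat\eta\in\arg\min_{\eta\text{ admissible}}\hat\ell_V(\Pi_{T,\eta}).$$
The cap $N$ enters the bounds only through its logarithm, so it can be any power of $n$. Infima over $\eta$ below run over admissible values.

**Theorem 2.** *For every learning problem, every prior and every $\lambda>0$ for which $A_\lambda$ is bounded below,*
$$\mathbf E[A_\lambda(\Pi_{T,\hat\eta})]\le\mathbf E\Big[\inf_\eta R(\Pi_{T,\eta})\Big]+\frac{1+\log(N+1)}{\lambda m}.$$

The comparator is the actual risk of the best learning rate for the realized training sample. It can be much smaller than the bound (3).

**Corollary 1.** *Under the lower condition, and in particular under the central and witness conditions,*
$$c\,\mathbf E[R(\Pi_{T,\hat\eta})]\le\mathbf E\Big[\inf_\eta R(\Pi_{T,\eta})\Big]+\varepsilon+\frac{1+\log(N+1)}{\lambda m},$$
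$$c\,\mathbf E\Big[\inf_\eta R(\Pi_{T,\eta})\Big]\le\inf_{\rho:\,\mathrm{KL}(\rho)\le N}\Big\{R(\rho)+\frac{\mathrm{KL}(\rho)}{\lambda(n-m)}\Big\}+\varepsilon .$$

If only the oracle bound is wanted, it suffices to validate the posteriors $\Pi_T^{(k)}$ with
$$k\in\mathcal K=\{1,2,4,\dots,2^{\lceil\log_2n\rceil}\}.$$
Both inequalities then hold with $N=n$ and the infimum over $\eta$ restricted to these candidates, after replacing $1+\log(N+1)$ by $\log|\mathcal K|$ and $\mathrm{KL}(\rho)$ in the numerator by $2\mathrm{KL}(\rho)+1$.

There is no conflict with Theorem 1. The constant $c$ depends on the upper tail of the excess loss, whereas (2) does not.

The remainder in Theorem 2 cannot be improved, even by estimators that do not split the sample.

**Proposition 2.** *Fix $\lambda>0$, $u\ge1/\lambda$ and $\gamma\in(0,1/4)$. Let $n$ be large, $0\le m\le n/2$, and $q=\min\{\frac12,(1-3\gamma)(\log n)/m\}$. There are a finite model, a prior with all masses at least $e^{-n}$, a loss with values in $[0,2u]$, and a finite family of distributions satisfying the $\lambda$-central condition, such that:*

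*(i) for each distribution in the family, some fixed $\eta$ has $\mathbf E[R(\Pi_{n-m,\eta})]\le48n^{-\gamma}qu$;*

*(ii) every estimator $\hat\Pi$ based on all $n$ observations has, for some distribution in the family,*
$$\mathbf E[A_\lambda(\hat\Pi)]\ge(1-n^{-\gamma})^2(1-2e^{-\lambda u})\,q/\lambda .$$

Letting $\gamma\to0$ and $u\to\infty$ shows that, for $N=n$ and $2\log n\le m\le n/2$, the smallest possible remainder is $(1+o(1))\log n/(\lambda m)$. For $m=0$ the remainder does not vanish. So no rule can compete with the actual risk of the best full-sample learning rate in all problems. The oracle bound, however, can be attained on the full sample.

### 4.3 The full-sample posterior

Let $n$ be even, and let $\hat\ell_1,\hat\ell_2$ be the empirical losses on the two halves. For $k\in\mathcal K$, let $\Pi^{(k)}$ be the posterior of Lemma 2 computed from all $n$ observations. Define
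$$D(k)=\sup\big\{\hat\ell_2(\rho):\ \mathrm{KL}(\rho)\le k,\ \ \hat\ell_1(\rho)\le\hat\ell_1(\Pi^{(k)})\big\}.$$
This is the worst loss on the second half among distributions of complexity at most $k$ that fit the first half as well as $\Pi^{(k)}$ does. Let $\hat k$ minimize $D$ over $\mathcal K$, and set $\hat\eta=\eta(\hat k)$.

The criterion is related to the maximal discrepancy of Bartlett et al. (2002). It contains no tuning constant, and rescaling the loss does not change the selected posterior.

**Theorem 3.** *Suppose the two-sided condition holds with constants $(\lambda,\varepsilon)$. Let $\delta\in(0,1)$ and $x=\log((|\mathcal K|+4)/\delta)$. With probability at least $1-\delta$,*
$$R(\Pi_{n,\hat\eta})\le110\inf_{\rho:\,\mathrm{KL}(\rho)\le n}\Big\{R(\rho)+\varepsilon+\frac{2(\mathrm{KL}(\rho)+x)}{\lambda n}\Big\}.$$

The rule uses none of $\lambda$, $\varepsilon$ and $\delta$, so the bound holds for the most favorable pair $(\lambda,\varepsilon)$. We have not optimized the constant.

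## 5 GENERALIZED LINEAR MODELS

Consider an exponential family with log-normalizer $F$, and a compact interval $\Theta$ in the interior of its natural parameter space. Each predictor $f$ maps the covariates to a natural parameter in $\Theta$. Up to a term that does not involve $f$, the log-loss is
$$\ell_f(x,y)=F(f(x))-yf(x).$$
This covers every link function under the compactness assumption of De Heide et al. The dimension and the prior are arbitrary.

**Proposition 3.** *Suppose $\mathbf E[e^{|Y|/b}\mid X]\le C_0$ almost surely. Let $f^*$ be $\Theta$-valued and satisfy one of the following:*

1. *$F'(f^*(X))=\mathbf E[Y\mid X]$, where $f^*$ need not belong to $\mathcal F$;*
2. *$f^*$ minimizes the risk over a convex class of $\Theta$-valued functions that contains $\mathcal F$.*

*Then there is a constant $B$, depending only on $F,\Theta,b,C_0$, such that for all $\alpha\in(0,1)$,*
$$(1-\alpha)R\le A_{\alpha/B},\qquad U_{\alpha/B}\le(1+\alpha)R$$
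*on $\mathcal F$ and on all averages of its elements.*

The first alternative allows the model to miss the true regression function. The second covers canonical-link GLMs with a convex parameter set, with no assumption on the conditional mean. In both cases Theorem 3 applies with $\lambda=1/(2B)$ and $\varepsilon=0$. In Example 1 it gives excess risk $O(\log\log n/n)$ at any fixed confidence level.

Predictions are often made with the posterior mean $f_\eta=\int f\,d\Pi_{T,\eta}$. Let $\tilde\eta$ minimize $\hat\ell_V(f_\eta)$ over admissible $\eta$.

**Corollary 2.** *Under the assumptions of Proposition 3, with $\hat\eta$ as in Section 4.2, for all $\alpha\in(0,1)$,*
$$(1-\alpha)\,\mathbf E[R(\Pi_{T,\hat\eta})]\le\mathbf E\Big[\inf_\eta R(\Pi_{T,\eta})\Big]+\frac{B(1+\log(N+1))}{\alpha m},$$
$$(1-\alpha)\,\mathbf E[R(f_{\tilde\eta})]\le\mathbf E\Big[\inf_\eta R(f_\eta)\Big]+\frac{B'\log(Nn^2+1)}{\alpha m},$$
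*where $B'$ depends only on $F,\Theta,b,C_0$.*

Take $N$ polynomial in $n$. Whenever the best expected risk is of larger order than $(\log n)/m$, the expected risk of the validated procedure is $1+o(1)$ times the best. This holds in particular for lasso and horseshoe priors, with the predictions clipped to $\Theta$.

## 6 FUTURE WORK

Theorem 3 needs exponential control of both tails, while Corollary 1 needs only the lower condition. We do not know whether a full-sample rule can attain the oracle bound under the lower condition alone.

Our guarantees are statistical. The dyadic rules compare $O(\log n)$ posteriors, but locating these requires estimates of $\kappa(\eta)$, and $D(k)$ is the value of a convex program over distributions. Controlling the Monte Carlo error of these steps, and comparing the rules with SafeBayes on data, are left open.

## A PROOFS

### A.1 Proof of Lemma 1

Put
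$$W=\log\int \exp\big(\lambda m(A_\lambda(f)-\hat L_V(f))\big)\,dQ(f).$$
For each $f$ the integrand has expectation one, so $\mathbf E[e^W]=1$. The Donsker–Varadhan inequality gives the first claim. The second follows in the same way from the exponent $\lambda m(\hat L_V-U_\lambda)$. ∎

We use repeatedly that $\mathbf E[W]\le0$ and $\Pr(W>x)\le e^{-x}$. Also, a lower bound on $A_\lambda$ bounds $\mathbf E[(L_f)_-]$ uniformly in $f$. Hence $\mathbf E[\hat L_V(\rho)]=R(\rho)$ for every fixed $\rho$.

### A.2 Proofs for Example 1 and Proposition 1

*Example 1.* We have $L_4=8-4Y\in\{0,16\}$ and $L_{\xi_j}=\frac12-Y\xi_j$. Let $s_\eta$ be the SafeBayes criterion with $L_f$ in place of $\ell_f$, which has the same minimizer. Put $\gamma_\eta=e^{-\eta/2}\cosh(2\eta)$. By convexity, $\gamma_\eta\le\gamma_1=\gamma$ on $[0,1]$. Numerically, $\gamma>2.28$.

Fix the responses and let $J\to\infty$. We use unnormalized posterior weights, with the predictor $0$ having weight $1$. By the law of large numbers, the total weight of the $\xi_j$ after $t$ observations tends to $9\gamma^{-n}\gamma_\eta^t\le9$. Their weighted average excess loss on the next observation tends to $1/2$.

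Suppose that at least two responses equal $-2$, which has probability $1-(n+1)2^{-n}$. After $i$ such responses, the constant $4$ has weight $e^{16-16\eta i}$. In the limit, therefore,
$$s_1\le16+8+16\sum_{i\ge1}e^{-16i}+\frac{9}{2(\gamma-1)}<28 .$$
For $\eta\le1/2$, the first two such responses already give
$$s_\eta\ge\frac{32\,e^8}{e^8+10}>31.$$
So $\hat\eta=1$. The final posterior gives the $\xi_j$ a limiting mass of at least $9/(10+e^{-16})$, and each has excess risk $1/2$. Since $H$ is finite and the inequalities are strict, the claim follows for large $J$. ∎

*Proposition 1.* Apply Lemma 1 conditionally on the past, with $V=\{Z_i\}$ and $Q=\rho=\Pi_{i-1,\eta}$, and sum over $i$. This gives
$$nA_\lambda(\bar\Pi_\eta)\le s_\eta+W_\eta/\lambda,\qquad\mathbf E[e^{W_\eta}]\le1 .$$
Now use $\mathbf E[\max_{\eta\in H} W_\eta]\le\log|H|$, $s_{\hat\eta}\le s_\eta$, $\mathbf E[s_\eta]=n\mathbf E[R(\bar\Pi_\eta)]$ and the lower condition. ∎

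### A.3 Proof of Theorem 1

*Construction.* Fix $\eta\in(0,1)$ and $q>0$. Put
$$b=\sqrt{q/\eta},\qquad\Delta=2\big(1-e^{-q/(8\eta)}\big).$$
The covariates are an intercept and $X_1,X_2,\ldots\in\{0,1\}$. The predictors are $f_0=0$ and $f_j=b+uX_j$ for $j\ge1$, where $u$ will be large.

Under $P_0$, the $X_j$ are independent with $P_0(X_j=0)=e^{-q}$, and $Y\sim\mathcal N(b,1)$ is independent of them. The distribution $P_j$ is the same except that $X_j=0$. Under $P_j$ the problem is well specified with $f^*=f_j$, and
$$d_1^2(f_j,f_0)=2(1-e^{-b^2/8})=\Delta.\tag{5}$$

Under $P_0$, predicting $v$ instead of $0$ has excess loss $v^2/2-vY$, and
$$\mathbf E\big[e^{-s(v^2/2-vY)}\big]=\exp\big(svb-s(1-s)v^2/2\big).$$
For $0<s<1$ this tends to zero as $v\to\infty$. Hence, as $u\to\infty$,
$$\mathbf E_0\big[e^{-s(\ell_{f_j}-\ell_{f_0})}\big]\longrightarrow M(s):=\exp\big(-q+s(1+s)b^2/2\big).$$
Direct calculation gives
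$$M(\eta)=e^{-q(1-\eta)/2}<1,\qquad M(\eta/2)/\sqrt{M(\eta)}=e^{-q/2-\eta^2b^2/8}.$$
By concavity,
$$\tfrac2\eta(1-e^{-q/2})\ge2(1-e^{-q/(2\eta)})>\Delta.$$
We can therefore fix a finite $u$, depending only on $q$ and $\eta$, such that $P_0$ satisfies the $\eta$-central condition with $f^*=f_0$ and
$$d_\eta^2(f_0,f_j)\ge\Delta\quad\text{for all }j\ge1.\tag{6}$$
By Jensen's inequality, $f_0$ is then the risk minimizer under $P_0$.

*Testing bound.* We use the usual second-moment method. The likelihood ratio of $P_j^n$ to $P_0^n$ is $e^{nq}$ times the indicator that $X_j$ vanishes throughout the sample. Under $P_0^n$ these ratios are independent across $j$, with mean $1$ and variance $e^{nq}-1$. So the total variation distance between $P_0^n$ and $\frac1J\sum_{j=1}^JP_j^n$ is at most $\frac12\sqrt{e^{nq}/J}$.

Let $\varphi\in[0,1]$ be the mass that the estimator gives to $f_0$. By (6), its $\eta$-risk under $P_0$ is at least $\Delta\,\mathbf E_0[1-\varphi]$. By (5), its $1$-risk under $P_j$ is at least $\Delta\,\mathbf E_j[\varphi]$. Therefore
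$$(\eta\text{-risk under }P_0)+\max_{1\le j\le J}(1\text{-risk under }P_j)\ge\Delta\Big(1-\tfrac12\sqrt{e^{nq}/J}\Big).\tag{7}$$

*Part (i).* Take $q=8\eta$, so that $\Delta=2(1-1/e)>5/4$. Use all the predictors, with $\pi(f_0)=1/2$ and $\pi(f_j)=1/(2j(j+1))$. The model, the prior and $P_0$ do not depend on $n$.

Apply (7) with $J=\lceil e^{2nq}\rceil$. The right side tends to $\Delta$. For $j\le J$ we have $K(f_j)\le4nq+\log12$. By hypothesis, the maximum in (7) is thus at most $4Cq+o(1)\le1+o(1)$. The claim follows.

*Part (ii).* Take $q=K/(2n)$ and $J=\lfloor e^K/2\rfloor$. Use the model $\{f_0,\dots,f_J\}$ with $\pi(f_0)=1/2$ and $\pi(f_j)=1/(2J)\ge e^{-K}$. For $K\ge5$ we have $e^{nq}/J\le1/4$. By concavity, the right side of (7) is at least
$$\tfrac32\big(1-e^{-K/(16\eta n)}\big)\ge\tfrac32(1-e^{-1/16})\min\Big\{\frac K{\eta n},1\Big\}\ge\frac1{12}\min\Big\{\frac K{\eta n},1\Big\}.$$

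*Part (iii).* The minimizer exists because the empirical loss is bounded below, $\Phi(K)\ge K-\Psi(1)$, and only finitely many $f$ have $K(f)$ below any given level. Apply (1) and Lemma 1 with $\lambda=\eta/2$, $Q=\pi$ and $\rho$ the point mass at $\hat f$. Using the definition of $\hat f$,
$$\begin{aligned}
n\,d_\eta^2(f^*,\hat f)&\le n\hat L(\hat f)+2K(\hat f)/\eta+2W/\eta\\
&\le2\Phi(K(f^*))+2\big(K(\hat f)/\eta-\Phi(K(\hat f))\big)+2W/\eta .
\end{aligned}$$
The middle term is at most $2\Psi(1/\eta)$. Take expectations. ∎

### A.4 Proof of Lemma 2

Let $S=|T|\hat\ell_T$, shifted so that its essential infimum is zero, and drop $T$ from the notation. With $Z(\eta)=\int e^{-\eta S}d\pi$,
$$\kappa(\eta)=-\frac{\int\eta Se^{-\eta S}d\pi}{Z(\eta)}-\log Z(\eta).$$
The integrands are bounded, so $\kappa$ is continuous on $[0,\infty)$, with $\kappa(0)=0$.

If $\pi(S=0)>0$, then $\kappa(\eta)\to-\log\pi(S=0)=\kappa(\infty)$. Otherwise, for every $s>0$, the posterior concentrates on $\{S\le s\}$ as $\eta\to\infty$. The prior mass of this set tends to zero with $s$, so $\kappa(\eta)\to\infty$. In both cases $\Pi^{(k)}$ is well defined.

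For $0<\eta<\infty$, the posterior $\Pi_\eta$ minimizes $\eta S(\rho)+\mathrm{KL}(\rho)$. It therefore minimizes $S(\rho)$ subject to $\mathrm{KL}(\rho)\le\kappa(\eta)$. For $\eta(k)\in\{0,\infty\}$ the minimizing property is immediate.

For $0<\eta<\eta'$,
$$\kappa(\eta')-\kappa(\eta)=\mathrm{KL}(\Pi_{\eta'}\|\Pi_\eta)+\eta\big(S(\Pi_\eta)-S(\Pi_{\eta'})\big).$$
The last term is nonnegative, because the derivative of $\eta\mapsto S(\Pi_\eta)$ is $-\mathrm{Var}_{\Pi_\eta}(S)$. For $\eta=0$, (4) is an identity. ∎

### A.5 Proofs of Theorem 2 and Corollary 1

The admissible $\eta$ form a compact interval in $[0,\infty]$. The validation loss is lower semicontinuous on it by Fatou's lemma, so $\hat\eta$ exists.

Condition on $T$, and let $Q$ be the uniform mixture of $\Pi_T^{(0)},\Pi_T^{(1)},\dots,\Pi_T^{(\lfloor N\rfloor)}$. For admissible $\eta$ put $j=\lfloor\kappa(\eta)\rfloor$. Then $\eta(j)\le\eta$ and $Q\ge\Pi_T^{(j)}/(N+1)$. By (4),
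$$\mathrm{KL}(\Pi_{T,\eta}\|Q)\le\mathrm{KL}(\Pi_{T,\eta}\|\Pi_T^{(j)})+\log(N+1)\le1+\log(N+1).$$
Lemma 1 and the definition of $\hat\eta$ now give, for every admissible $\eta$,
$$A_\lambda(\Pi_{T,\hat\eta})\le\hat L_V(\Pi_{T,\eta})+\frac{1+\log(N+1)+W}{\lambda m}.$$
Take the expectation over $V$, then the infimum over $\eta$, and then the expectation over $T$. This proves Theorem 2. The lower condition turns it into the first inequality of Corollary 1.

For the second inequality, fix $\rho$ with $k=\mathrm{KL}(\rho)\le N$. Lemma 1 on the sample $T$, with $Q=\pi$, and Lemma 2 give
$$cR(\Pi_T^{(k)})-\varepsilon\le\hat L_T(\Pi_T^{(k)})+\frac{k+W}{\lambda(n-m)}\le\hat L_T(\rho)+\frac{k+W}{\lambda(n-m)}.$$
Take expectations.

For the dyadic version, let $Q$ be the uniform mixture of the $|\mathcal K|$ candidates. In the last display, use the least $k\in\mathcal K$ with $k\ge\mathrm{KL}(\rho)$, which is at most $2\mathrm{KL}(\rho)+1$. ∎

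### A.6 Proof of Proposition 2

Assume $n^\gamma\ge5$. Put $G=\lfloor n/4\rfloor\ge n/5$ and $J=\lceil n^{-\gamma}e^{q(n-m)}\rceil$. Since $q(n-m)\ge\gamma\log n$ and $qm\le(1-3\gamma)\log n$,
$$J\le2n^{-\gamma}e^{q(n-m)}\le e^{n/2},\qquad GJe^{-qn}\ge n^{2\gamma}/5\ge n^\gamma.\tag{8}$$

The predictors are the pairs $(g,i)$ with $1\le g\le G$ and $1\le i\le J$. Their prior masses are proportional to $e^{-g}$, so each is at least $e^{-G}/J\ge e^{-n}$. An observation is a binary array $z$, and
$$\ell_{(g,i)}(z)=uz_{g,i}+\tau^g,$$
where $\tau\in(0,1/2]$ will be small.

The family contains one distribution for each $f^*=(g^*,i^*)$. Under it, $z_{f^*}=0$, and the other entries are independent and vanish with probability $e^{-q}$. For $f\ne f^*$ and small $\tau$, we have $R(f)\le qu+\tau\le2qu$. Using $e^q-1\le2q$, we also have
$$\begin{aligned}
A_\lambda(f)&\ge\frac{q-\log\big(1+(e^q-1)e^{-\lambda u}\big)}\lambda-\tau\\
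&\ge(1-n^{-\gamma})(1-2e^{-\lambda u})\,q/\lambda>0 .
\end{aligned}\tag{9}$$
In particular the $\lambda$-central condition holds.

*Part (i).* Choose $\eta=\tau^{-g^*}/(n-m)$. The posterior weight of $(g,i)$ divided by that of $f^*$ equals
$$\exp\big(-(g-g^*)+1-\tau^{g-g^*}\big)\prod_{z\in T}e^{-\eta uz_{g,i}}.$$
The first factor is at most $e^{1-|g-g^*|}$, because $\tau^{-d}\ge2d$ for integers $d\ge1$. Its sum over $g$ is thus at most $6$. For $(g,i)\ne f^*$, the product has expectation at most $(e^{-q}+e^{-\eta u})^{n-m}$, which is at most $2e^{-q(n-m)}$ for small $\tau$.

By (8), the expected posterior mass outside $f^*$ is at most $12Je^{-q(n-m)}\le24n^{-\gamma}$. Multiplying by $2qu$ gives (i).

*Part (ii).* Let $P_0$ make all entries independent, each vanishing with probability $e^{-q}$. On $n$ observations, every member of the family has likelihood ratio at most $e^{qn}$ with respect to $P_0$. So, by (8),
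$$\frac1{GJ}\sum_{f^*}\mathbf E_{f^*}[\hat\Pi(f^*)]\le\frac{e^{qn}}{GJ}\,\mathbf E_0\Big[\sum_f\hat\Pi(f)\Big]\le n^{-\gamma}.$$
For some $f^*$, the expected mass outside $f^*$ is therefore at least $1-n^{-\gamma}$. Combine this with (9). ∎

### A.7 Proof of Theorem 3

Put $m=n/2$. Fix $\rho^*$ with $\mathrm{KL}(\rho^*)\le n$ for which
$$\Gamma=R(\rho^*)+\varepsilon+\frac{\mathrm{KL}(\rho^*)+x}{\lambda m}$$
is at most $110/103$ times the infimum in the theorem. We may assume that this infimum is finite. Replacing $\hat\ell_j$ by $\hat L_j$ shifts every $D(k)$ by the same amount, so we make this replacement.

Let $k^\circ$ be the least element of $\mathcal K$ with $k^\circ\ge\mathrm{KL}(\rho^*)$. Since $k^\circ\le2\mathrm{KL}(\rho^*)+1$ and $x\ge1$, we have $\varepsilon+(k^\circ+x)/(\lambda m)\le2\Gamma$.

*Step 1: the criterion is small at $k^\circ$.* Apply both parts of Lemma 1 to both halves, with $Q=\pi$. With probability at least $1-4e^{-x}$, for $j=1,2$ and all $\rho$ with $\mathrm{KL}(\rho)\le k^\circ$,
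$$R(\rho)/2-2\Gamma\le\hat L_j(\rho)\le2R(\rho)+2\Gamma.\tag{10}$$
On this event, Lemma 2 gives
$$\hat L_1(\Pi^{(k^\circ)})+\hat L_2(\Pi^{(k^\circ)})\le\hat L_1(\rho^*)+\hat L_2(\rho^*)\le8\Gamma .$$
Also $\hat L_2(\Pi^{(k^\circ)})\ge-2\Gamma$, so $\hat L_1(\Pi^{(k^\circ)})\le10\Gamma$. By (10), every $\rho$ that is feasible for $D(k^\circ)$ has $R(\rho)\le24\Gamma$, and hence $\hat L_2(\rho)\le50\Gamma$. Thus
$$D(\hat k)\le D(k^\circ)\le50\Gamma.$$

*Step 2: a bad posterior makes the criterion large.* Fix $k\in\mathcal K$ and consider the nonrandom set
$$\mathcal B_k=\{\rho:\ \mathrm{KL}(\rho)\le k,\ R(\rho)\ge103\Gamma\}.$$
We claim that
$$\Pr\big(\Pi^{(k)}\in\mathcal B_k\ \text{ and }\ D(k)\le50\Gamma\big)\le e^{-x}.\tag{11}$$

We may assume that $\mathcal B_k$ is nonempty. Using only the first half of the sample, choose $\rho_1,\rho_2,\ldots\in\mathcal B_k$ with $\hat L_1(\rho_i)\to\inf_{\mathcal B_k}\hat L_1$. If the infimum is attained, let every $\rho_i$ be a minimizer.

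If $\Pi^{(k)}\in\mathcal B_k$, then in either case $\hat L_1(\rho_i)\le\hat L_1(\Pi^{(k)})$ for all large $i$, so these $\rho_i$ are feasible for $D(k)$. The event in (11) therefore implies that $\hat L_2(\rho_i)\le50\Gamma$ for all large $i$.

Each $\rho_i$ is independent of the second half. Lemma 1 with $Q=\rho_i$ shows that, with probability at least $1-e^{-x}$,
$$\hat L_2(\rho_i)\ge R(\rho_i)/2-\varepsilon-\frac{x}{\lambda m}\ge50.5\,\Gamma .$$
Fatou's lemma, applied to the events $\{\hat L_2(\rho_i)\le50\Gamma\}$, gives (11).

*Conclusion.* Combine Step 1 with (11) for all $k\in\mathcal K$. With probability at least $1-(4+|\mathcal K|)e^{-x}=1-\delta$, we have $\Pi^{(\hat k)}\notin\mathcal B_{\hat k}$. Since $\mathrm{KL}(\Pi^{(\hat k)})\le\hat k$, this means $R(\Pi^{(\hat k)})<103\Gamma$. ∎

### A.8 Proofs of Proposition 3 and Corollary 2

*Proposition 3.* Let $w$ be the length of $\Theta$. Put $v=\min_\Theta F''>0$ and $\bar Y=|Y|+\max_\Theta|F'|$. With $h=f-f^*$, Taylor's theorem gives
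$$R(f)\ge\tfrac v2\mathbf E[h^2]+\mathbf E\big[(F'(f^*)-Y)h\big].$$
The last term is zero under the first alternative. Under the second it is the derivative of the risk at $f^*$ in the direction $h$, so it is nonnegative. As it is linear in $h$, the same holds for averages of elements of $\mathcal F$. Hence $\mathbf E[h^2]\le2R(f)/v$.

We have $|L_f|\le|h|\bar Y\le w\bar Y$, and $e^y\le1+y+\frac12y^2e^{|y|}$ for all real $y$. For $|s|\le1/(2wb)$, conditioning on $X$ gives
$$\mathbf E[e^{sL_f}]\le1+sR(f)+\tfrac{s^2}2\mathbf E\big[h^2\bar Y^2e^{\bar Y/(2b)}\big]\le1+sR(f)+C_1s^2\mathbf E[h^2],$$
where $C_1$ depends only on $F,\Theta,b,C_0$. Put $B=\max\{2C_1/v,\,2wb\}$. Then
$$\log\mathbf E[e^{sL_f}]\le(s+Bs^2)R(f)\qquad(|s|\le1/B).$$
Take $s=\pm\alpha/B$. ∎

*Corollary 2.* The first inequality is Theorem 2 with $\lambda=\alpha/B$.

For the second, condition on $T$. Consider the posterior means of $\Pi_T^{(j/n^2)}$ for $j=0,\dots,\lfloor Nn^2\rfloor$. By (4) and Pinsker's inequality, every admissible posterior is within total variation distance $1/n$ of one of these posteriors. So one of these means, say $g$, satisfies $\sup|g-f_{\tilde\eta}|\le w/n$. The losses of $g$ and $f_{\tilde\eta}$ differ by at most $w\bar Y/n$.

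Apply Lemma 1 to this finite set of means, with the uniform distribution as $Q$ and $\lambda=\alpha/B$. By Proposition 3,
$$(1-\alpha)R(g)\le\hat L_V(g)+\frac{B(\log(Nn^2+1)+W)}{\alpha m}.$$
Replacing $g$ by $f_{\tilde\eta}$ on both sides costs at most $2w\mathbf E[\bar Y]/n$ in expectation, which we absorb into $B'$. Since $\hat L_V(f_{\tilde\eta})\le\hat L_V(f_\eta)$ for every admissible $\eta$, we conclude as in the proof of Theorem 2. ∎
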